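\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\occ}{\ensuremath{\mathrm{occ}}}
\newcommand{\fail}{\ensuremath{\mathrm{fail}}}
\newcommand{\Skip}{\ensuremath{\textsc{Skip}}}
\newcommand{\wild}{\ensuremath{{\ast}}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill\ensuremath{\Box}\par\medskip}

\title{Simple Searching in Packed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In packed string matching, a pattern of length $m$ and a text of length
$n \geq m$ over an alphabet of size $\sigma$ are stored with many
characters to a machine word, and we must list the $\occ$ occurrences
of the pattern in the text. Bille [CPM 2009] proved that on a word RAM
with logarithmic word size this takes worst-case time
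$$
O\left(\frac{n}{\log_\sigma n} + m + \occ\right)
$$
and space $O(n^\varepsilon + m)$. We give a short and elementary proof
of this theorem. We run the Knuth-Morris-Pratt automaton on blocks of
$r$ text characters. Between two blocks it only descends one path of
failure transitions, and an $r$-bit mask of that path lets a single
table lookup either find a state matching the block or lower the state
by at least $r$. The proof needs no decomposition of the automaton, no
theorem on periods or factorizations, and no separate treatment of
short or periodic patterns.
\end{abstract}

\section{Introduction}
The \emph{string matching problem} asks for all occurrences of a
pattern $P$ of length $m$ in a text $Q$ of length $n$, where
$1 \leq m \leq n$. The algorithm of Knuth, Morris, and Pratt
(KMP)~\cite{MP1970,KMP1977} solves it in $O(n)$ time. Over a small
alphabet, however, the input occupies far fewer than $n$ machine words,
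and one would like to spend constant time per word of the text instead
of per character. Bille~\cite{Bille2009} showed that this is possible
in the worst case. The purpose of this paper is to derive his result
from a small change to the KMP-algorithm.

\subsection{Setup and Results}
Our model is that of~\cite{Bille2009}: a unit-cost RAM with arithmetic,
bitwise operations, and shifts on words of $w = \Theta(\log n)$ bits,
where $w \geq \log n$ and logarithms are binary. Space is measured in
words and excludes the read-only input. The alphabet has size
$\sigma \geq 2$, so a character takes $b = \lceil \log \sigma \rceil$
bits. A string is \emph{packed} if each word holds
$\Theta(\log_\sigma n)$ of its characters. A substring of at most $w$
bits can then be extracted with a constant number of shifts and masks.
We prove the following theorem by a deterministic algorithm.

\begin{theorem}[Bille~\cite{Bille2009}]\label{thm:main}
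Fix a constant $0 < \varepsilon < 1$. The $\occ$ occurrences of a
packed pattern of length $m$ in a packed text of length $n$, over an
alphabet of size $\sigma$, can be reported in time
$O\left(\frac{n}{\log_\sigma n} + m + \occ\right)$ and space
$O(n^\varepsilon + m)$.
\end{theorem}

\subsection{Techniques}
A table of size $n^\varepsilon$ can be indexed by $O(r)$ characters for
a suitable $r = \Theta(\log_\sigma n)$. The original proof uses such a
table to replay long stretches of the character-by-character run of the
KMP-automaton. These stretches mix forward and failure transitions, so
the table index has to describe a whole subautomaton of $r$ states.
This leads to the two main constructions of~\cite{Bille2009}: an
automaton made of overlapping segments, with a bound on how often a run
changes segment, and a difference code that fits the failure pointers
of a segment into $O(r)$ bits.

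We avoid both by choosing a different run. We move forward only when an
entire block of $r$ text characters agrees with the pattern, and
otherwise we follow a failure transition and consume nothing. While a
block is pending, the run therefore stays on the path
$s, \fail(s), \fail(\fail(s)), \ldots$, which does not depend on the
text. This path is decreasing, so its part above $s-r$ is just a subset
of $r$ consecutive integers, that is, $r$ bits. All states in this part
are tested against the same $2r-1$ consecutive pattern characters, and
one lookup tests them all. If they all fail, the state drops by at
least $r$. Since it rises by at most $r$ per block, this happens
$O(n/r)$ times.

\subsection{Related Work}
Bit masks of active pattern prefixes come from the Shift-Or algorithm
of Baeza-Yates and Gonnet~\cite{BYG1992}, and tabulating small
subproblems is the ``Four Russians'' technique~\cite{ADKF1970}.
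Fredriksson~\cite{Fredriksson2002,Fredriksson2003} used tables to feed
blocks of characters to string matching automata, including Shift-Or.
Our wildcards play a role similar to the spare state bits with which
such algorithms retain matches that end inside a block. Applied
directly to the KMP-automaton, this ``super-alphabet'' approach needs
$\sigma^r$ table entries for every state. Bille~\cite{Bille2009}, whose
work is the closest to ours, replaced these by one shared table indexed
by a local description of the automaton. We keep that idea, as well as
his alternation of a lookup with a single transition.

Two later approaches give stronger results in other respects.
Belazzougui~\cite{Belazzougui2010} obtained search time
$O(n/m + n\log\sigma/w + \occ)$ with a data structure of $O(m)$ words,
and recovered Bille's search time by adding tabulation for short
patterns. Ben-Kiki et al.~\cite{BBBGGW2014} obtained optimal time with
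constant extra space, given two special word-size string instructions,
which they also show how to emulate. Their algorithm extends that of
Crochemore and Perrin~\cite{CP1991}, and so it relies on the critical
factorization theorem and on computing maximal suffixes. Our table is
close to their word-size string matching instruction, except that we
search for a piece of the text in a piece of the pattern.

We claim no new bound. Our contribution is the proof, whose only
outside ingredient is the textbook KMP-algorithm. We have not found
this way of accelerating its failure transitions in earlier work.

\subsection{Outline}
Sec.~\ref{sec:KMP} fixes notation. Sec.~\ref{sec:block} defines the run
on blocks and proves it correct, and Sec.~\ref{sec:paths} tabulates its
failure transitions. Sec.~\ref{sec:algorithm} states and analyzes the
algorithm, and Sec.~\ref{sec:remarks} discusses its limits.

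\section{The Knuth-Morris-Pratt Automaton}\label{sec:KMP}
Write $A[i]$ for the $i$th character of a string $A$ and $A[i,j]$ for
$A[i] \cdots A[j]$, which is empty if $j < i$. An occurrence
$Q[i+1,i+m] = P$ is said to have \emph{offset} $i$.

A \emph{state} is an integer $s < m$. Being in state $s$ after $k$
characters of $Q$ means that we are trying offset $k-s$. Thus a
negative state stands for an offset that lies ahead of us. Let
$\fail(s)$ be the largest integer $x < s$ such that $P[1,x]$ is a
suffix of $P[1,s]$. For $s \leq 0$ this is $s-1$. For $s \geq 1$ it is
the usual, nonnegative, failure function. We use two classical
facts~\cite{MP1970,KMP1977}: the values $\fail(1), \ldots, \fail(m-1)$
can be computed in $O(m)$ time and space, and the KMP-algorithm finds
all occurrences in $O(n)$ time and $O(m)$ space.

\section{The Block Simulation}\label{sec:block}
Fix an integer $r \geq 1$ and call a string of length $r$ a
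\emph{block}. We regard $Q$ as padded with arbitrary characters to
length $n' = r\lceil n/r \rceil$. The padding creates fewer than $r$
new occurrences. They are the ones with offset above $n-m$, and we
discard them when they are reported.

Let $P[p]$ be a new symbol \wild, the \emph{wildcard}, for all $p < 1$
and $p > m$. A block $q$ \emph{fits} state $s$ if
$P[s+j] \in \{q[j], \wild\}$ for $j = 1, \ldots, r$. The \emph{block
simulation} starts at $(k,s) = (0,0)$. While $k < n'$, it takes one of
three transitions, where $q = Q[k+1,k+r]$.
\begin{itemize}
\item \emph{Forward:} if $q$ fits $s$ and $s + r < m$, go to $(k+r, s+r)$.
\item \emph{Accepting:} if $q$ fits $s$ and $s + r \geq m$, report
  offset $k-s$ and go to $(k, \fail(s))$.
\item \emph{Failure:} if $q$ does not fit $s$, go to $(k, \fail(s))$.
\end{itemize}

\begin{lemma}\label{lem:correct}
The block simulation keeps $-r \leq s < m$, terminates, and reports
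exactly the occurrences of $P$ in the padded text, each once.
\end{lemma}
\begin{proof}
Every block fits state $-r$, so the transition from $-r$ is always
forward. As $\fail(s) \geq -r$ for $s > -r$, the state stays in range.
Every transition increases $k$, or keeps $k$ and decreases $s$, so the
simulation terminates. We show that it maintains two invariants, both
trivial at $(0,0)$.
\begin{itemize}
\item[(a)] $P[1,s]$ is a suffix of $Q[1,k]$.
\item[(b)] The reports so far are exactly the occurrences with offset
  less than $k-s$, each once.
\end{itemize}
Given (a), the block $q$ fits $s$ if and only if
\begin{equation}\label{eq:fit}
P[p] = Q[k-s+p] \qquad \text{for all } 1 \leq p \leq \min(s+r,m).
\end{equation}
Hence a forward transition preserves (a). It preserves (b) because
$k-s$ does not change.

The other two transitions preserve (a) by the definition of $\fail$.
By~\eqref{eq:fit}, there is an occurrence at offset $k-s$ if the
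transition is accepting, and none if it is a failure. The remaining
offsets passed over are $k-x$ for $\fail(s) < x < s$. An occurrence at
such an offset would make $P[1,x]$ a suffix of $Q[1,k]$, and so by (a)
a suffix of $P[1,s]$, contradicting the maximality of $\fail(s)$. Thus
(b) is preserved.

At termination $k - s > n'-m$, so (b) covers all occurrences.
\end{proof}

\section{Representing Failure Paths}\label{sec:paths}
The block simulation may still take $\Theta(n)$ failure transitions, so
we perform them in batches. Let $F(s)$ be the initial part of the
decreasing sequence $s, \fail(s), \fail(\fail(s)), \ldots$ that
consists of the states greater than $s-r$. For a block $q$ define
\begin{description}
\item[$\Skip(s,q)$:] Return the first state of $F(s)$ that $q$ fits, or
  the last state of $F(s)$ if $q$ fits none. Also return a bit telling
  which case occurred.
\end{description}

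\begin{lemma}\label{lem:skip}
Suppose $7rb \leq w$. After $O(m + 2^{7rb})$ preprocessing time and
space, $\Skip(s,q)$ takes constant time for every state $-r \leq s < m$
and every packed block $q$.
\end{lemma}
\begin{proof}
For each such state $s$ we store two words. The \emph{mask} $B_s$ has
bit $d$ set, for $0 \leq d < r$, if and only if $s-d \in F(s)$. The
\emph{window} $W_s$ is $P[s-r+2,s+r]$, written with $b+1$ bits per
symbol to allow for the wildcard. We have $B_s = 2^r-1$ for $s \leq 0$,
and
$$
B_s = \left(1 + 2^{\min(s - \fail(s),\, r)} \cdot B_{\fail(s)}\right) \bmod 2^r
\qquad \text{for } s \geq 1,
$$
since the path from $s$ is $s$ followed by the path from $\fail(s)$.
The window $W_{-r}$ consists of wildcards, and each further window
arises from the previous one by dropping a symbol and appending a
symbol. So all masks and windows take $O(m+r)$ time and space.

Write the state returned by $\Skip(s,q)$ as $s-d$. The candidates for
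$d$ are the set bits of $B_s$, and whether $q$ fits $s-d$ is decided by
comparing $q$ with $W_s[r-d,2r-1-d]$. Hence $d$ and the returned bit
can be computed from the triple $(B_s,W_s,q)$ alone, naively in
$O(r^2)$ time. A triple has $r + (2r-1)(b+1) + rb \leq 6rb$ bits. We
tabulate the answers for all possible triples in
$O(r^2 2^{6rb}) = O(2^{7rb})$ time and space, and a query is then one
lookup.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}
Let $t$ be a parameter with $1 < t < 2^w$ and put
$r = \lfloor \log t/(7b) \rfloor$. If $r = 0$, then
$\log_\sigma t < 14$, and the ordinary KMP-algorithm already runs in
time $O(n/\log_\sigma t)$ and space $O(m)$. Otherwise
$r = \Theta(\log_\sigma t)$. We then compute $\fail$ and apply
Lemma~\ref{lem:skip}, in $O(m+t)$ time and space, and search as
follows.

\paragraph{Algorithm B} (\emph{Block Search}). Set
$(k,s) \leftarrow (0,0)$ and repeat these two steps while $k < n'$.
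\begin{description}
\item[B1.] [Skip failures] Set $s \leftarrow \Skip(s, Q[k+1,k+r])$.
\item[B2.] [Step] Take one transition of the block simulation from
  $(k,s)$. The bit returned in B1 tells whether the block fits $s$.
\end{description}

For example, let $P = \mathtt{ababac}$, $r = 3$, and
$Q = \mathtt{cab\,aba\,bac}$. Here $\fail(1), \ldots, \fail(5)$ are
$0,0,1,2,3$, and there are five iterations.
\begin{center}
\begin{tabular}{cccccl}
$(k,s)$ & block & $F(s)$ & $s$ after B1 & $P[s+1,s+r]$ & transition in B2 \\ \hline
$(0,0)$  & \texttt{cab} & $0,-1,-2$  & $-1$ & \wild\texttt{ab} & forward \\
$(3,2)$  & \texttt{aba} & $2,0$      & $2$  & \texttt{aba}     & forward \\
$(6,5)$  & \texttt{bac} & $5,3$      & $3$  & \texttt{bac}     & accepting, offset $3$ \\
$(6,1)$  & \texttt{bac} & $1,0,-1$   & $-1$ & \wild\texttt{ab} & failure \\
$(6,-2)$ & \texttt{bac} & $-2,-3,-4$ & $-3$ & \wild\wild\wild  & forward
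\end{tabular}
\end{center}

Step B1 passes only over states that the current block does not fit, so
it performs zero or more failure transitions of the block simulation.
Algorithm B is therefore correct by Lemma~\ref{lem:correct}.

Each iteration takes constant time, and we count iterations by the type
of the transition in B2. Exactly $n'/r$ are forward, and at most
$\occ + r$ are accepting. In a failure iteration that starts in state
$s$, step B1 returns the last state of $F(s)$, so B2 ends in a state
that is at most $s-r$. Only forward iterations can raise the state, and
each raises it by at most $r$. The state starts at $0$ and never falls
below $-r$, so there are at most $n'/r + 1$ failure iterations. The
search thus takes $O(n/r + r + \occ)$ time. As $r \leq t$, we have
proved the general trade-off of~\cite{Bille2009}.

\begin{theorem}\label{thm:tradeoff}
For every $1 < t < 2^w$, packed string matching takes time
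$O\left(\frac{n}{\log_\sigma t} + t + m + \occ\right)$ and space
$O(t+m)$.
\end{theorem}

Theorem~\ref{thm:main} is the case $t = n^\varepsilon$, because then
$\log_\sigma t = \varepsilon \log_\sigma n$ and
$t = O(n/\log n) = O(n/\log_\sigma n)$.

\section{Remarks and Open Problems}\label{sec:remarks}
The table of Lemma~\ref{lem:skip} depends only on $r$ and the alphabet,
so a new pattern costs just a failure pointer, a mask, and a window per
state. The method leaves two questions.
\begin{itemize}
\item The additive term $m$ comes only from computing these three
  arrays. Ben-Kiki et al.~\cite{BBBGGW2014} avoid it by means of
  critical factorizations. Can it be avoided by an argument as
  elementary as the one above?
\item Lemma~\ref{lem:skip} uses the fact that nearby states on a
  failure path continue with overlapping substrings of one pattern. In
  the Aho-Corasick automaton~\cite{AC1975} such states may belong to
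  unrelated patterns, and the packed algorithms for several patterns
  in~\cite{Belazzougui2010} use much heavier data structures. Is there
  a simple substitute for the window in that setting?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AC1975}
A.~V. Aho and M.~J. Corasick.
Efficient string matching: An aid to bibliographic search.
\emph{Commun. ACM}, 18(6):333--340, 1975.

\bibitem{ADKF1970}
V.~L. Arlazarov, E.~A. Dinic, M.~A. Kronrod, and I.~A. Faradzev.
On economical construction of the transitive closure of a directed graph.
\emph{Soviet Math. Dokl.}, 11:1209--1210, 1970.

\bibitem{BYG1992}
R.~Baeza-Yates and G.~H. Gonnet.
A new approach to text searching.
\emph{Commun. ACM}, 35(10):74--82, 1992.

\bibitem{Belazzougui2010}
D.~Belazzougui.
Worst case efficient single and multiple string matching in the Word-RAM model.
arXiv:1011.3441. Preliminary version in \emph{Proc. IWOCA}, 2010.

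\bibitem{BBBGGW2014}
O.~Ben-Kiki, P.~Bille, D.~Breslauer, L.~G\k{a}sieniec, R.~Grossi, and O.~Weimann.
Towards optimal packed string matching.
\emph{Theoret. Comput. Sci.}, 525:111--129, 2014.
Preliminary version in \emph{Proc. FSTTCS}, pages 423--432, 2011.

\bibitem{Bille2009}
P.~Bille.
Fast searching in packed strings.
arXiv:0907.3135. Preliminary version in \emph{Proc. CPM}, 2009.

\bibitem{CP1991}
M.~Crochemore and D.~Perrin.
Two-way string-matching.
\emph{J. ACM}, 38(3):651--675, 1991.

\bibitem{Fredriksson2002}
K.~Fredriksson.
Faster string matching with super-alphabets.
In \emph{Proc. SPIRE}, pages 44--57, 2002.

\bibitem{Fredriksson2003}
K.~Fredriksson.
Shift-or string matching with super-alphabets.
\emph{Inform. Process. Lett.}, 87(4):201--204, 2003.

\bibitem{KMP1977}
D.~E. Knuth, J.~H. Morris, Jr., and V.~R. Pratt.
Fast pattern matching in strings.
\emph{SIAM J. Comput.}, 6(2):323--350, 1977.

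\bibitem{MP1970}
J.~H. Morris, Jr. and V.~R. Pratt.
A linear pattern-matching algorithm.
Technical Report 40, University of California, Berkeley, 1970.

\end{thebibliography}

\end{document}
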